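\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage[utf8]{inputenc}

\def\calo{{\cal O}}
\def\calc{{\cal C}}
\def\cald{{\cal D}}
\def\calg{{\cal G}}
\def\f{{\mathrm{f}}}
\def\ini{{\mathrm{i}}}
\def\pv{{\mathbf{p}}}
\def\Pv{{\mathbf{P}}}
\def\uv{{\mathbf{u}}}
\def\bv{{\mathbf{b}}}
\def\nv{{\mathbf{n}}}
\def\xv{{\mathbf{x}}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\boldmath Renormalons in quantum mechanics: summing all diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A particle scattering off a 2d $\delta$-potential with renormalized coupling $\lambda$ and a tilted 1d $\delta$-potential with coupling $\kappa$ is known to have a renormalon in the $\kappa^2$ term of its S-matrix. We determine the large order behaviour in $\lambda$ exactly in $\kappa$, with all $1/n$ corrections. The renormalon survives the sum over all diagrams, and its strength acquires a transmission amplitude for each external leg. We also correct the known $\kappa^2$ coefficient by a factor of four. The same argument applies to compactly supported potentials of arbitrary strength. A homogeneous singularity of degree $a>-2$ on the support of the 2d $\delta$-potential produces a renormalon at $2\pi(2a+5)$ in the Borel plane unless an explicit integral vanishes, while a smooth potential produces none. The perturbative series determines the exact amplitude, and the effect behind its divergence is the capture of the particle into the non-perturbative bound state.}

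\begin{document}
\maketitle
\flushbottom

\section{Introduction}
A renormalon is usually exhibited by placing one chain of renormalized loops inside a larger loop, which gives a diagram that grows factorially with the length of the chain \cite{Beneke}. To conclude that an observable diverges in this way one has to control all other diagrams as well. These are not harmless: in QED, graphs with several chains contribute to the ultraviolet renormalon at least as much as the single chain \cite{VZ,BS}. In this paper we sum all diagrams in a class of models of one-particle quantum mechanics (QM).

That the S-matrix in QM can have a renormalon was found by Pazarba\c{s}{\i} and Van den Bleeken \cite{PV}.\footnote{A renormalon-like divergence for a wave packet had been studied earlier in \cite{PP}.} They combined the 2d $\delta$-potential, with renormalized coupling $\lambda$, with a potential $\kappa V_*$ supported on a tilted plane. They showed that the coefficient of $\lambda^n\kappa^2$ in the T-matrix grows like $(n-3)!/(6\pi)^n$. At this order in $\kappa$ at most one chain sits inside a loop. They left open the conditions on $V_*$ under which a renormalon appears, and the nature of the associated non-perturbative effect. As far as we know their result has not been extended. Much of the later analytic work on renormalons concerns 2d field theories that are integrable or taken at large $N$, see e.g. \cite{MR,MMR,BCDS}. Recent work on renormalized interactions in QM treats low orders of perturbation theory \cite{AET} or trans-series for $\beta$-functions \cite{HR}.

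We obtain the large order behaviour in $\lambda$ without expanding in $\kappa$, so that diagrams with any number of chains are included. For the tilted plane the growth remains $(n-3)!/(6\pi)^n$ at every real $\kappa\neq0$. We find its coefficient in closed form, see \eqref{plane}, and express all $1/n$ corrections through low orders of perturbation theory, see \eqref{master}. The derivation holds away from exceptional momenta for tilt angles $\theta\leq\pi/4$, and in an explicit range of momenta for larger tilt. For compactly supported potentials with a homogeneous singularity we give a necessary and sufficient condition for the renormalon at the position set by the degree of the singularity, see (\ref{Ngen}, \ref{general}). Smooth potentials of compact support have no renormalon at any position. We describe the singularity closest to the origin of the Borel plane and make no claim about those behind it.

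Several of the ideas we use are standard. The reduction to an equation on a line is Krein's formula \cite{Pos,EK}, and that equation is of the type studied by Friedrichs \cite{Fried}. Obtaining large order behaviour from a dispersion relation in the coupling goes back to work on the anharmonic oscillator \cite{Simon,BW}. That ultraviolet renormalons should be governed by insertions of local operators was proposed by Parisi \cite{Parisi}. Our formula \eqref{rhoas} proves a statement of this kind for the models at hand.

Section \ref{review} recalls the model and rewrites the sum of all its diagrams as a one-dimensional integral equation. Section \ref{main} contains the main argument, which derives the large order behaviour and the Borel summation from two properties of the kernel of this equation. We verify these properties for the tilted plane in section \ref{tilted} and compare with \cite{PV}. Section \ref{gensec} treats compactly supported potentials and identifies the non-perturbative effect. Our notation is collected in appendix \ref{not} and the technical estimates in appendix \ref{est}.

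\section{Quick review of the model}\label{review}
The Hamiltonian is
\begin{equation}
H=-\nabla^2+\lambda_0V_\star+\kappa V_*\,,\qquad V_\star=\delta(x)\delta(y)\,,
\end{equation}
with $\kappa V_*$ real. We call the support of $V_\star$, the $z$-axis, simply the line. A diagram of the Born series is a string of vertices $\star$ and $*$ joined by propagators $G_0=(E+\nabla^2)^{-1}$. The only divergence comes from a propagator between two $\star$ vertices. Renormalization \cite{Alb,PV} replaces $\lambda_0$ by $\lambda$ and this loop by
\begin{equation}
l(q)=\frac{1}{4\pi}\log\frac{q^2-E}{\mu}\,,
\end{equation}
where $q$ is the momentum along the line. A chain of $\star$ vertices sums to $1/(w-l(q))$, with $w=1/\lambda$. Its poles lie at $q=\pm Q$, where
\begin{equation}
Q=\sqrt{E+\Lambda}\,,\qquad \Lambda=\mu\, e^{4\pi w}\,.
\end{equation}
They describe a particle bound to the line with binding energy $\Lambda$ and moving along it.

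\subsection*{Reduction to the line}
Let $T_*=\kappa V_*+\kappa V_*G_0T_*$ be the exact T-operator of $\kappa V_*$ alone. A source $e_q(z)=e^{iqz}$ on the line emits the wave
\begin{equation}
\phi_q(\xv)=-\frac{1}{2\pi}\,e^{iqz}K_0\big(r\sqrt{q^2-E}\big)\,.
\end{equation}
Between two consecutive $\star$ vertices the particle propagates with $G_0+G_0T_*G_0$. On functions on the line this acts, in momentum space, as
\begin{equation}
M=l+\Sigma\,,\qquad \Sigma(q,q')=(\phi_{-q},T_*\phi_{q'})=\Sigma(-q',-q)\,.\label{Mdef}
\end{equation}
The pairing $(\cdot\,,\cdot)$ is bilinear, without complex conjugation. Let $\psi_\ini$ and $\psi_\f$ be the restrictions to the line of $(1+G_0T_*)e^{i\pv_\ini\cdot\xv}$ and $(1+G_0T_*)e^{-i\pv_\f\cdot\xv}$. The sum of all diagrams with $n\geq1$ vertices $\star$ is $\lambda^nt_n$, and the $\lambda$-dependent part of the exact T-matrix is $t(w)$, where
\begin{equation}
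t_n=(\psi_\f,M^{n-1}\psi_\ini)\,,\qquad t(w)=\big(\psi_\f,(w-M)^{-1}\psi_\ini\big)\,.\label{tdef}
\end{equation}
The second formula is Krein's formula \cite{Pos,EK}, which is the non-perturbative definition of the model.

The inverse in \eqref{tdef} exists for $\im E>0$ and $\im w\geq0$. Indeed, $w-l$ then has a bounded inverse, and $\Sigma$ is Hilbert-Schmidt for our potentials by the bound \eqref{A} below. Zero modes are excluded because the resolvent identity gives $\im(\bar F,MF)<0$ for $F\neq0$. The on-shell amplitude is the limit $E\to p^2+i0$, with $p=|\pv_\ini|=|\pv_\f|$. We take both momenta not parallel to the line and drop the term proportional to $\delta(q_\f-q_\ini)$.

\subsection*{Separating the plane waves}
Each of $\psi_\ini,\psi_\f$ will be written as
\begin{equation}
\psi=\sum_\zeta c_\zeta\, e_{\zeta}+g\,,\label{split}
\end{equation}
with finitely many plane waves and a part $g$ that is an ordinary function in momentum space. Since $(w-M)e_\zeta=(w-l(\zeta))e_\zeta-\Sigma(\cdot,\zeta)$, we have
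\begin{equation}
(w-M)^{-1}\psi=\sum_\zeta\frac{c_\zeta\, e_{\zeta}}{w-l(\zeta)}+(w-M)^{-1}j\,,\qquad j(q)=g(q)+\sum_\zeta\frac{c_\zeta\,\Sigma(q,\zeta)}{w-l(\zeta)}\,.\label{jdef}
\end{equation}
Applying this to both legs gives
\begin{equation}
t(w)=t_{\rm rat}(w)+\big(j_\f,(w-M)^{-1}j_\ini\big)\,.\label{tsplit}
\end{equation}
Here $t_{\rm rat}$ is a rational function that vanishes at infinity. Its denominator is the product of the factors $w-l(\zeta)$ of both legs, so its expansion in $\lambda$ converges. These identities also hold order by order in $\lambda$.

\section{Renormalons: all orders in both couplings}\label{main}
In this section we derive the large order behaviour of $t_n$ from two properties of $\Sigma$ and $g$. They are verified for specific potentials in the next two sections. Nothing here requires $\kappa$ to be small.

\subsection*{Two properties of the kernel}
On shell, the momentum $q$ will run over a contour $\calc$ that is symmetric under $q\to-q$ and coincides with the real axis for $|q|\geq q_0$, with $q_0$ large. Let $\cald$ be the union of $\calc$ and the half-strips $|\re q|\geq q_0$, $|\im q|\leq1$. We assume that $l,g,\Sigma$ are continuous on $\cald$ and analytic inside the half-strips, that $t_{\rm rat}$ is finite, and that
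\begin{equation}
l(q)=l_0+\frac{1}{4\pi}\log(q^2-E_0)\,,\qquad E_0\in\mathbb{R}\,.
\end{equation}
In the original variables $E_0=p^2$ and $l_0=-\frac{1}{4\pi}\log\mu$. We allow complex $l_0$ because section \ref{tilted} uses rescaled variables. Below, $q'$ ranges over $\cald$ and the momenta $\zeta$ of \eqref{split}.

The first property is a bound. There is a $\nu>1$ such that, with $\bar\nu=\min(\nu,2)$ and any small $\epsilon>0$,
\begin{equation}
|\Sigma(q,q')|\leq C\,\big(\br q+\br{q'}\big)^{\epsilon-\bar\nu}\br{q-q'}^{\bar\nu-\nu}\,,\qquad |g(q)|\leq C\br q^{-\nu}\,.\label{A}
\end{equation}
The second is an asymptotic expansion. There are constants $B_\pm,N_\pm$ and $A,\delta>0$ such that for real $q\to\pm\infty$ and $|q'|\leq|q|^{1/2}$
\begin{equation}
\begin{aligned}
\Sigma(q,q')&=|q|^{-\nu}\Big[B_\pm\big(l(q)-l(q')-\bar\Sigma(q')\big)+N_\pm+\calo\big(\br{q'}^A|q|^{-\delta}\big)\Big]\,,\\
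g(q)&=|q|^{-\nu}\Big[-B_\pm\,\psi(0)+\calo\big(|q|^{-\delta}\big)\Big]\,.
\end{aligned}\label{B}
\end{equation}
Here $\bar\Sigma(q')=\int_\calc\frac{dq}{2\pi}\Sigma(q,q')$ and $\psi(0)=\sum_\zeta c_\zeta+\int_\calc\frac{dq}{2\pi}g(q)$ are values at the point $z=0$.

\subsection*{The amplitude at complex coupling}
Let $\calc^\pm$ be $\calc$ with its tails moved to $\im q=\mp\,\mathrm{sign}(\re q)$. We use $\calc^\pm$ for $w$ in the closed half-plane $\pm\im(w-l_0)\geq0$. For $\beta>1$ and large $Y$ and $|w|$ we then have
\begin{equation}
\int_{\calc^\pm,\,|q|\geq Y}\frac{\br q^{-\beta}\,|dq|}{|w-l(q)|}\leq C\,Y^{1-\beta}\log Y\,,\qquad\quad \int_{\calc^\pm}\frac{\br q^{-\beta}\,|dq|}{|w-l(q)|}\leq\frac{C}{|w|}\,.\label{key}
\end{equation}
To see this, note that on the tails $|\im(w-l)|\geq c/|q|$, while $\re l$ is monotonic with a slope of order $1/|q|$. The integral of $|w-l|^{-1}$ over $Y\leq|q|\leq2Y$ is therefore at most $CY\log Y$, uniformly in $w$. Summing over dyadic intervals gives the first bound. For the second take $Y=e^{\pi|w|/2}$, below which $|l|\leq|w|/2$.

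For $1<\beta<\nu$, let $X_\beta$ be the Banach space of functions that are continuous on $\cald$ and analytic inside the half-strips, with norm $\sup_\cald\br q^\beta|h(q)|$. Treating the cases $\br q\leq2\br{q'}$ and $\br q>2\br{q'}$ separately, we get from \eqref{A}
\begin{equation}
\br q^\beta\,|\Sigma(q,q')|\leq C\br{q'}^{\beta+\epsilon-\bar\nu}\,.\label{column}
\end{equation}
Write $R^\pm$ for the factor $1/(w-l)$, with the understanding that its momentum is integrated along $\calc^\pm$. As $\bar\nu>1$, the bounds (\ref{key}, \ref{column}) show that $\Sigma R^\pm$ has norm $\calo(1/|w|)$ on $X_\beta$. For $|w|\geq w_0$, with $w_0$ large, we can thus define
\begin{equation}
h^\pm=(1-\Sigma R^\pm)^{-1}j\,,\qquad t^\pm(w)=t_{\rm rat}(w)+(j_\f,R^\pm h^\pm_\ini)\label{hdef}
\end{equation}
by a convergent geometric series. This series is the sum over the number of chains. The $h^\pm$ are bounded in $X_\beta$ uniformly in $w$, and $t^\pm=\calo(1/|w|)$.

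When $w-l_0$ is large and negative, $1/(w-l)$ has no pole in $\cald$ and both contours can be moved back to $\calc$. So $t^+$ and $t^-$ form a single analytic function $t(w)$ on $|w|>w_0$, cut along the half-line $\Gamma$ on which $w-l_0$ is positive. In both applications the physical amplitude will be $t^+$ at real $w$.

This function has the asymptotic expansion $\sum t_nw^{-n}$, uniformly up to both sides of the cut. To see it, use
\begin{equation}
(w-M)^{-1}j=\sum_{m=0}^{J-1}\frac{M^mj}{w^{m+1}}+\frac{1}{w^J}(w-M)^{-1}M^Jj\,.\label{rem}
\end{equation}
The operator $M$ maps $X_\beta$ into $X_{\beta'}$ for all $\beta'<\beta$. Hence $M^Jj$ is bounded in every $X_\beta$, and by \eqref{key} the last term contributes $\calo(|w|^{-J-1})$.

\subsection*{Dispersion relation}
Let $w\in\Gamma$, so that $w=l(\pm Q)$ with $Q$ real and large. The difference $\calc^+-\calc^-$ circles $Q$ counterclockwise and $-Q$ clockwise. For decaying $F$, analytic in the half-strips, this gives
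\begin{equation}
\Big(\int_{\calc^+}-\int_{\calc^-}\Big)\frac{dq}{2\pi}\frac{F(q)}{w-l(q)}=-2\pi i\,\frac{Q^2-E_0}{Q}\,\big(F(Q)+F(-Q)\big)\,.\label{res}
\end{equation}
By the symmetry of $\Sigma$ we have $(j_\f,R^+h^+_\ini)=(h^+_\f,R^+j_\ini)$. Insert $j_\ini=h^-_\ini-\Sigma R^-h^-_\ini$ here, and insert $j_\f=h^+_\f-\Sigma R^+h^+_\f$ in $t^-$. The terms with an explicit $\Sigma$ cancel in the difference, which leaves $t^+-t^-=(h^+_\f,(R^+-R^-)h^-_\ini)$. Therefore
\begin{equation}
\rho(w)\equiv\frac{t^--t^+}{2\pi i}=\frac{Q^2-E_0}{Q}\Big(h^+_\f(-Q)\,h^-_\ini(Q)+h^+_\f(Q)\,h^-_\ini(-Q)\Big)\,.\label{rho}
\end{equation}
Cauchy's formula now gives
\begin{equation}
t(w)=\int_\Gamma\frac{\rho(w')\,dw'}{w-w'}+t_{\rm c}(w)\,,\label{disp}
\end{equation}
where $t_{\rm c}$, the contribution of the circle $|w'|=w_0$, is analytic and zero at infinity.

We have $Q=e^{2\pi(w-l_0)}(1+\calo(Q^{-2}))$, and $|\rho|\leq CQ^{1-2\beta}$ for all $\beta<\nu$. So $\rho$ decays exponentially, at any rate below
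\begin{equation}
s_0=2\pi(2\nu-1)\,.
\end{equation}
Comparing the asymptotic expansions of the two sides of \eqref{disp} as $w\to-\infty$ yields
\begin{equation}
t_n=\int_\Gamma w^{n-1}\rho(w)\,dw+\calo(C^n)\,.\label{moments}
\end{equation}
Up to here only the first property \eqref{A} was used.

\subsection*{The cancellations}
It remains to find $h(\pm Q)$. We fix a leg and a side of the cut and suppress their labels. The function $(w-M)^{-1}\psi$ in \eqref{jdef} is a superposition of plane waves with the measure
\begin{equation}
\int d\Xi\,F=\sum_\zeta\frac{c_\zeta F(\zeta)}{w-l(\zeta)}+\int_{\calc^\pm}\frac{dq'}{2\pi}\frac{h(q')F(q')}{w-l(q')}\,.
\end{equation}
Its value at $z=0$ is $\xi(w)=\int d\Xi$. By (\ref{key}, \ref{rem}), on both sides of the cut,
\begin{equation}
\xi(w)\sim\sum_{n\geq1}\xi_n\,w^{-n}\,,\qquad \xi_n=(M^{n-1}\psi)\big|_{z=0}\,.\label{xiser}
\end{equation}
The equation for $h$ and its integral over $q$ read
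\begin{equation}
h(q)=g(q)+\int d\Xi(q')\,\Sigma(q,q')\,,\qquad\quad \int d\Xi\,\big(w-l-\bar\Sigma\big)=\psi(0)\,.\label{eom}
\end{equation}

Put $q=\pm Q$ in the first equation and split the integral at $|q'|=Q^\alpha$, with $\alpha=\min(\frac12,\frac{\delta}{2A})$. By (\ref{key}, \ref{column}) the outer part is $\calo(Q^{-\beta-\alpha(\bar\nu-1-\epsilon)}\log Q)$. For $\beta$ close to $\nu$ this is smaller than $Q^{-\nu}$ by a power of $Q$. In the inner part we insert \eqref{B}, with an error $\calo(Q^{-\nu-\delta/2})$. We then extend the integral of the explicit terms to all $q'$, which by \eqref{key} again costs a power-suppressed error. Since $l(\pm Q)=w$, we find, with a new $\delta>0$,
\begin{equation}
Q^\nu h(\pm Q)=B_\pm\Big[\int d\Xi\,\big(w-l-\bar\Sigma\big)-\psi(0)\Big]+N_\pm\,\xi(w)+\calo(Q^{-\delta})\,.
\end{equation}
The bracket vanishes by the second equation in \eqref{eom}, so
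\begin{equation}
h(\pm Q)=Q^{-\nu}\big[N_\pm\,\xi(w)+\calo(Q^{-\delta})\big]\,.\label{hQ}
\end{equation}
The two terms in the bracket are of order one, while $\xi$ is of order $\lambda$. This explains the cancellation of the $(n-1)!$ and $(n-2)!$ growth that was observed diagram by diagram in \cite{PV}, and shows that it persists at finite $\kappa$.

\subsection*{Large order behaviour}
Inserting \eqref{hQ} in \eqref{rho} gives
\begin{equation}
\rho(w)=e^{-s_0(w-l_0)}\Big[2N_+N_-\,\xi^+_\f(w)\,\xi^-_\ini(w)+\calo\big(e^{-\delta\,\re w}\big)\Big]\,.\label{rhoas}
\end{equation}
So the discontinuity factorizes into a short distance constant and one local quantity for each leg. We expand these with \eqref{xiser} and use $\int_\Gamma w^me^{-s_0w}dw=m!/s_0^{m+1}+\calo(C^m)$ in \eqref{moments}. On $\Gamma$ we have $|w|\leq\re w+C$, so a remainder $\calo(|w|^me^{-s_0\re w})$ contributes $\calo(m!/s_0^m)$. We conclude that (\ref{A}, \ref{B}) imply, for every fixed $J$,
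\begin{equation}
\boxed{\ t_n=2N_+N_-\,e^{s_0l_0}\sum_{m=0}^{J-1}a_m\,\frac{(n-3-m)!}{s_0^{\,n-2-m}}+\calo\left(\frac{(n-3-J)!}{s_0^{\,n}}\right)\ }\label{master}
\end{equation}
where
\begin{equation}
a_m=\sum_{m'=0}^m\xi_{\f,m'+1}\;\xi_{\ini,m-m'+1}\,,\qquad a_0=\psi_\f(0)\,\psi_\ini(0)\,.
\end{equation}
This is our main result.

The series \eqref{xiser} that supplies the corrections has a renormalon of its own. From \eqref{hdef} we get
\begin{equation}
h^+-h^-=(1-\Sigma R^+)^{-1}\,\Sigma\,(R^+-R^-)h^-\,.
\end{equation}
By (\ref{column}, \ref{res}, \ref{hQ}) this has norm $\calo(Q^{1-\nu-\delta})$ in $X_\beta$ if $1<\beta<\bar\nu$. The discontinuity of $\xi$ is therefore dominated by the explicit poles of $d\Xi$:
\begin{equation}
\frac{\xi^--\xi^+}{2\pi i}=Q^{1-\nu}\Big[(N_++N_-)\,\xi^-+\calo(Q^{-\delta})\Big]\,.
\end{equation}
The dispersion relation for $\xi$ then gives, with $s_1=2\pi(\nu-1)$,
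\begin{equation}
\xi_n=\Big[(N_++N_-)\,e^{s_1l_0}\,\psi(0)+\calo(n^{-1})\Big]\frac{(n-2)!}{s_1^{\,n-1}}\,.\label{xigrowth}
\end{equation}

\subsection*{Borel summation}
By \eqref{disp} the Borel transform is
\begin{equation}
\hat t(s)\equiv\sum_{n\geq1}\frac{t_n\,s^{n-1}}{(n-1)!}=\int_\Gamma e^{sw}\rho(w)\,dw+\hat t_{\rm c}(s)\,,\label{borel}
\end{equation}
with $\hat t_{\rm c}$ entire and of exponential type. So \eqref{A} alone implies that $\hat t$ is analytic in the whole half-plane $\re s<s_0$. In particular there are no infrared renormalons on the negative axis. If $N_+N_-a_0\neq0$, then \eqref{master} shows that $\hat t$ is singular at $s_0$. If $N_+N_-=0$, then \eqref{rhoas} shows that it is analytic in a strictly larger half-plane.

On rays $\arg s=\varphi$ with $\cos\varphi\leq0$ the function \eqref{borel} is exponentially bounded. Exchanging the order of integration and using \eqref{disp} we find
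\begin{equation}
\int_0^{\infty e^{i\varphi}}ds\,e^{-sw}\,\hat t(s)=t(w)\qquad\text{for}\quad\re(we^{i\varphi})>C\,.
\end{equation}
For small negative $\lambda$ the Borel sum is thus the exact amplitude. Turning the ray from $\varphi=-\pi$ to $\varphi=-\pi/2$ continues it to the upper half of the $w$-plane. Continuing from there to the real axis gives $t^+$, the exact amplitude at small positive $\lambda$. No further non-perturbative term has to be added. The choice of the lower half of the Borel plane agrees with the prescription found at order $\kappa^2$ in \cite{PV}.

\section{Concrete example: the tilted plane}\label{tilted}
We now take the potential of \cite{PV},
\begin{equation}
V_*=\delta(\nv\cdot\xv)\,,\qquad\nv=(0,-\sin\theta,\cos\theta)\,,\qquad0<\theta<\frac\pi2\,.
\end{equation}
For an external momentum $\pv$ let $p_n=\nv\cdot\pv$, and let $\bar q=q-2p_n\cos\theta$ be the $z$-component of its mirror image in the plane. We assume that for both legs $p_n\neq0$ and
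\begin{equation}
0<|q|,\,|\bar q|<p\,y_\theta\,,\qquad y_\theta=\begin{cases}1&\theta\leq\pi/4\,,\\ \sin2\theta&\theta>\pi/4\,.\end{cases}\label{window}
\end{equation}
We also stay off the kinematic singularities of the lowest orders. That is, we assume that $q_\f,\bar q_\f$ differ from $q_\ini,\bar q_\ini$ and that $t_1,\ldots,t_4$ have finite on-shell limits.\footnote{The last condition is automatic when these four momenta are smaller than $p\cos\theta$ in absolute value. The coefficients of $t_{\rm rat}$ are values of $g$ and $\Sigma$, and \eqref{Sigplane} then converges without a shift of contour.}

The plane is infinitely extended, so the on-shell limit needs some care. We take it by complex scaling \cite{AC}. Put $E=-k^2$, with $k$ at first large and positive, and measure all momenta in units of $k$. Then $t$ equals $k^{-1}$ times the expression \eqref{tdef} with external momenta $\pv/k$ and
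\begin{equation}
E_0=-1\,,\qquad l_0=\frac{1}{4\pi}\log\frac{k^2}{\mu}\,,\qquad\kappa\to\varkappa=\frac\kappa k\,.
\end{equation}
We continue to $k=-ip$ with $\calc=\mathbb{R}$ fixed. Writing $1/k=\tau e^{i\vartheta}/p$, we first raise $\vartheta$ from $0$ to just below $\pi/2$ at small $\tau$, then raise $\tau$ to $1$, and finally let $\vartheta\to\pi/2$. Along this path $\varkappa$ is either small or nearly imaginary. Moreover $\im l_0\leq0$, so for $\im w\geq0$ the continuation of the physical amplitude is $t^+$.

\subsection*{The kernel}
Parameterize the momentum along the plane as $(b_1\cos\theta,b_2)$, with the first axis along $(0,\cos\theta,\sin\theta)$. Restricted to the plane, $G_0$ acts as $-1/2\omega$ and $\phi_q$ has Fourier transform $-1/(d_q\cos\theta)$, where
\begin{equation}
\omega=\sqrt{1+b_1^2\cos^2\theta+b_2^2}\,,\qquad d_q=(b_1-q\tan\theta)^2+b_2^2+q^2+1\,.
\end{equation}
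Hence $T_*$ acts as $2\omega\varkappa/(2\omega+\varkappa)$ and
\begin{equation}
\Sigma(q,q')=\frac{\varkappa}{\cos\theta}\int\frac{d^2\bv}{(2\pi)^2}\left(1-\frac{\varkappa}{2\omega+\varkappa}\right)\frac{1}{d_q\,d_{q'}}\,.\label{Sigplane}
\end{equation}

We need this also at complex $q'=\zeta$. With $y=\im\zeta$, shift $b_1\to b_1+i\eta$ such that
\begin{equation}
|\eta|<1\,,\qquad|\eta-y\tan\theta|<\sqrt{1-y^2}\,.
\end{equation}
Such an $\eta$ exists exactly when $|y|<y_\theta$, which is the origin of \eqref{window}. On the shifted contour $\re d_\zeta\geq c\br\bv^2$, and $\re d_q\geq c(b^2+\br q^2)$ for $q\in\cald$. Also $\re\omega^2>0$, so that $|\arg\omega|<\pi/4$ and $|2\omega+\varkappa|\geq c\br\bv$ along our path. The bound \eqref{Ibound} then gives \eqref{A} for $\Sigma$, with $\nu=2$.

The first term of \eqref{Sigplane} is $\varkappa/\cos\theta$ times the integral \eqref{bubble}, with $b=(q-q')\tan\theta$, $m^2=1+q^2$ and $m'^2=1+q'^2$. By \eqref{Iexp} it equals
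\begin{equation}
\frac{\varkappa\cos\theta}{4\pi q^2}\left[\log\frac{q^2}{1+q'^2}-2\log\cos^2\theta+\calo\big(\br{q'}|q|^{-1/2}\big)\right]\,.\label{firstterm}
\end{equation}
In the second term we use $|d_q^{-1}-q^{-2}\cos^2\theta|\leq Cq^{-2}(\br\bv/|q|)^{1/2}$. The rest of the integrand is $\calo(\br\bv^{-3})$, so this term equals
\begin{equation}
-\frac{\varkappa\cos\theta}{q^2}\left[\int\frac{d^2\bv}{(2\pi)^2}\frac{\varkappa}{(2\omega+\varkappa)\,d_{q'}}+\calo\big(|q|^{-1/2}\big)\right]\,.
\end{equation}
Since $\int\frac{dq}{2\pi}d_q^{-1}=\cos\theta/2\omega$, the remaining integral is $\bar\Sigma(q')$. This establishes \eqref{B} for $\Sigma$, with
\begin{equation}
B_\pm=\varkappa\cos\theta\,,\qquad N_\pm=-\frac{\varkappa}{2\pi}\cos\theta\,\log\cos^2\theta\,.\label{Nplane}
\end{equation}

\subsection*{The external legs}
For the incoming leg $\psi(z)=e^{i\zeta_0z}+{\cal R}\,e^{i\zeta_\pm z}$ on the half-line $\pm z>0$, where
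\begin{equation}
\zeta_0=\frac{q_\ini}{k}\,,\qquad\zeta_\pm=\frac{q_\ini-p_n\cos\theta}{k}\pm i\omega_0\cos\theta\,,\qquad{\cal R}=-\frac{\varkappa}{2\omega_0+\varkappa}\,,
\end{equation}
and $\omega_0^2=1+(p^2-p_n^2)/k^2$. The outgoing leg follows from $\pv_\ini\to-\pv_\f$. At the start of the path $\pm\im\zeta_\pm>0$. The only plane wave in \eqref{split} is then $e_{\zeta_0}$, and
\begin{equation}
g(q)=-\frac{\varkappa\cos\theta\;\psi(0)}{(q-\zeta_+)(q-\zeta_-)}\,,\qquad\psi(0)=1+{\cal R}\,.\label{gplane}
\end{equation}
This satisfies (\ref{A}, \ref{B}) with the same $B_\pm$ as in \eqref{Nplane}.

At the end of the path the two poles are at $iq_\ini/p$ and $i\bar q_\ini/p$, so one of them may have crossed $\calc$. They cannot both have crossed, since $\im(\zeta_+-\zeta_-)>0$. At $\vartheta=\pi/2$ the functions $\pm\im\zeta_\pm$ are concave in $\tau$ and positive at $\tau=0$. A pole therefore crosses at most once, transversally, and afterwards moves monotonically to its final position. The same holds for $\vartheta$ close to $\pi/2$. By \eqref{window} such a pole stays in the strip $|\im\zeta|<y_\theta$, as does $\zeta_0$.

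All other factors in the integrands are analytic near the crossing point, so the crossing just produces a residue. The residue adds the plane wave ${\cal R}\,e_{\zeta_\pm}$ to \eqref{split}, while \eqref{gplane} keeps its form. After applying \eqref{jdef} to the new plane wave we recover \eqref{tsplit}, with one more factor in the denominator of $t_{\rm rat}$. The form of $t_{\rm rat}$ persists under further continuation, because having a polynomial numerator of a given maximal degree is an analytic condition.

The denominator of $t_{\rm rat}$ has degree at most four, so its numerator is fixed by its first four coefficients in $\lambda$. The other term in \eqref{tsplit} has a finite on-shell limit at every order, by the bounds above. As $t_1,\ldots,t_4$ are finite, so is $t_{\rm rat}$. All assumptions of section \ref{main} are now verified.

\subsection*{Result and discussion}
On shell $\omega_0=|p_n|/p$ and $\varkappa=i\kappa/p$, so $\psi(0)$ is the transmission amplitude of the plane,
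\begin{equation}
{\cal T}(\pv)=\frac{2|\nv\cdot\pv|}{2|\nv\cdot\pv|+i\kappa}\,.
\end{equation}
We have $s_0=6\pi$ and $e^{s_0l_0}=k^3\mu^{-3/2}$. With the prefactor $k^{-1}$, all powers of $k$ cancel in \eqref{master}. For every real $\kappa\neq0$ and the momenta specified above we obtain
\begin{equation}
\boxed{\ t_n=18\,\big(\cos\theta\,\log\cos^2\theta\big)^2\,\kappa^2\,{\cal T}(\pv_\f)\,{\cal T}(\pv_\ini)\,\mu^{-\frac32}\,\frac{(n-3)!}{(6\pi)^n}\,\Big(1+\calo(n^{-1})\Big)\ }\label{plane}
\end{equation}
The diagrams with more chains change neither the position of the renormalon nor the power of $n$. Since ${\cal T}\neq0$, there is no value of $\kappa$ at which they cancel it. By \eqref{xigrowth} the series that gives the $1/n$ corrections has a renormalon at $s_1=2\pi$. The result vanishes as $\theta\to0$, where the problem separates.

Our estimates are uniform for small complex $\kappa$, so \eqref{plane} can be expanded in $\kappa$. The $\kappa^2$ term has the form found in \cite{PV}, but with $18$ in place of $\frac92$. The difference comes from the integral called $I^{(1,2)}$ there, which is the first term of \eqref{Sigplane} without the factor $\varkappa$. Its large momentum expansion is given in \cite{PV} with the constant $+\log\cos^2\theta$, whereas \eqref{firstterm} has $-2\log\cos^2\theta$. This constant enters squared. We check its value in position space at the end of the next section.

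\section{Renormalons for general potentials}\label{gensec}
Let $V_*$ be real, compactly supported and smooth away from the origin. Near the origin we assume
\begin{equation}
V_*=V_0+V_1+\text{smooth}\,,\qquad|\partial^mV_1|\leq C_m|\xv|^{a+\delta-|m|}\quad\text{for all }m\,,\label{class}
\end{equation}
where $V_0$ is homogeneous of degree $a>-2$ and smooth away from the origin. Its Fourier transform $\hat V_0$ is homogeneous of degree $-\nu$, with $\nu=a+3$.

Here no rescaling is needed. The plane wave in \eqref{split} is $e_{q_\ini}$ and $g(q)=(\phi_{-q},T_*e^{i\pv_\ini\cdot\xv})$, with $\pv_\ini\to-\pv_\f$ for the outgoing leg. Because the support is compact, $g$ and $\Sigma$ are analytic apart from the branch points at $q=\pm p$, and $t_{\rm rat}$ is finite. We take for $\calc$ the real axis, indented below $p$ and above $-p$. For $\im E>0$ one has $\im l<0$ between the real axis and $\calc^+$. At real $w$ the contour can thus be moved to $\calc^+$ before the on-shell limit is taken, and the physical amplitude is $t^+$.

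In appendix \ref{est} we prove (\ref{A}, \ref{B}) for all real $\kappa$, with $N_+=N$, $N_-=\bar N$ and
\begin{equation}
N=\frac{\kappa}{2\pi}\int\frac{d^2\bv}{(2\pi)^2}\,\hat V_0(\bv,1)\,\frac{\log(1+b^2)}{1+b^2}\,.\label{Ngen}
\end{equation}
For all momenta not parallel to the line, \eqref{master} then gives
\begin{equation}
\boxed{\ t_n=\Big[2|N|^2\,\psi_\f(0)\,\psi_\ini(0)\,\mu^{-a-\frac52}+\calo(n^{-1})\Big]\frac{(n-3)!}{s_0^{\,n-2}}\,,\qquad s_0=2\pi(2a+5)\ }\label{general}
\end{equation}
Suppose that the two scattering states of $\kappa V_*$ do not vanish at the origin, which is certainly so for small $\kappa$. Then \emph{the Borel transform is singular at $s_0$ if and only if $N\neq0$}. This condition involves only the leading singularity of the potential. If $V_*$ is smooth, \eqref{A} holds for every $\nu$. The Borel transform is then entire, and there is no renormalon for any $\kappa$.

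\subsection*{Examples}
For $V_0=|\xv|^a$ the integral \eqref{Ngen} is elementary:
\begin{equation}
N=\frac{2^{a+2}\,\Gamma\!\left(\frac{a+3}{2}\right)}{\sqrt\pi\,(a+3)^2\,\Gamma\!\left(-\frac a2\right)}\,\kappa\,.
\end{equation}
It vanishes only for $a=0,2,4,\ldots$, where $V_0$ is smooth. For those degrees one can take $V_0=z|\xv|^{a-1}$ instead, for which $\hat V_0(\bv,1)$ is non-zero and has constant phase. So every position $s_0>2\pi$ is realized by some potential. A screened Coulomb centre on the line has $a=-1$ and $N=\kappa/2\pi$, which gives
\begin{equation}
t_n\sim18\,\kappa^2\,\psi_\f(0)\,\psi_\ini(0)\,\mu^{-\frac32}\,\frac{(n-3)!}{(6\pi)^n}\,.
\end{equation}
The plane is not in the class \eqref{class}, but inserting its Fourier transform in \eqref{Ngen} reproduces \eqref{Nplane}.

\subsection*{Discussion: the non-perturbative effect}
The numbers $h(\pm Q)$ that determine the discontinuity \eqref{rho} are physical amplitudes. At small $\lambda>0$ the poles at $q=\pm Q$ add to the scattering state the outgoing waves
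\begin{equation}
-\frac{2\pi i\Lambda}{Q}\,h_\ini^+(\pm Q)\,\phi_{\pm Q}(\xv)\qquad(z\to\pm\infty)\,,
\end{equation}
which are bound to the line. Their flux follows from $\int dx\,dy\,|\phi_Q|^2=1/(4\pi\Lambda)$. Dividing by the incident flux $2p$ and using \eqref{hQ} gives the capture cross section
\begin{equation}
\sigma_{\rm cap}=\frac{\pi\Lambda}{pQ}\sum_\pm|h^+_\ini(\pm Q)|^2=\frac{2\pi}{p}\,\lambda^2\Lambda^{-a-\frac52}\Big[|N\psi_\ini(0)|^2+\calo(\lambda)\Big]\,.
\end{equation}
To leading order this equals $\pi\rho/p$ at $\pv_\f=\pv_\ini$, up to the replacement of $\psi_\f(0)$ by $\overline{\psi_\ini(0)}$.

The effect behind the renormalon is thus the capture of the particle into the bound state. To conserve energy the particle must recoil along the line with the exponentially large momentum $Q$, and $V_*$ has to supply it. A singular potential does so with an amplitude that is a power of $\Lambda$, and this power sets the position of the renormalon. For a smooth potential the amplitude falls faster than any power.

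This picture gives an independent check of the constant $N$. The capture amplitude is $\kappa(\phi_{-Q},V_*\Psi)$, with $\Psi$ the full scattering state. Near the origin the boundary condition on the line \cite{Alb} gives $\Psi\approx\frac{\xi}{2\pi}\log(\frac12e^\gamma\sqrt\Lambda\,r)$, with $\gamma$ Euler's constant. Inserting this, replacing $V_*$ by $V_0$ and using
\begin{equation}
\int_0^\infty dr\,r\,K_0(r)\,J_0(br)\,\log\left(\tfrac12e^\gamma r\right)=-\frac{\log(1+b^2)}{1+b^2}
\end{equation}
reproduces \eqref{hQ} with the constant \eqref{Ngen}, and hence also the factor $18$ in \eqref{plane}.

\appendix

\section{Notation and conventions}\label{not}
We follow \cite{PV} in setting $\hbar=2m=1$ and writing $\pv=(\uv,q)$, with $q$ the component along the line. Positions are $\xv=(x,y,z)$ and $r^2=x^2+y^2$. Fourier transforms are $\hat F(\Pv)=\int d^3\xv\,e^{-i\Pv\cdot\xv}F(\xv)$, and we omit the hat for functions on the line. The pairing $(F,F')$ is the integral of $FF'$ over space or over the line. In the second case
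\begin{equation}
(F,F')=\int\frac{dq}{2\pi}F(-q)F'(q)\,,\qquad(\Sigma F)(q)=\int\frac{dq'}{2\pi}\Sigma(q,q')F(q')\,.
\end{equation}
We write $\br q=1+|q|$, and likewise for vectors. The positive constants $C,c,A,\delta$ may change from line to line. They may depend on the potential, $\kappa$, $\mu$, the external momenta and the exponents $\beta,\epsilon$, but not on $n$, $w$ or the loop momenta.

\section{Asymptotics of the kernel}\label{est}
\subsection*{A two-dimensional integral}
With one Feynman parameter,
\begin{equation}
\begin{aligned}
I(b;m,m')&\equiv\int\frac{d^2\uv}{(2\pi)^2}\frac{1}{\big((\uv-\bv)^2+m^2\big)\big(u^2+m'^2\big)}\\
&=\frac{1}{4\pi}\int_0^\infty\frac{dv}{m^2v^2+Sv+m'^2}=\frac{1}{4\pi D}\log\frac{(S+D)^2}{4m^2m'^2}\,,
\end{aligned}\label{bubble}
\end{equation}
where $S=b^2+m^2+m'^2$ and $D=\sqrt{S^2-4m^2m'^2}$. It follows that
\begin{align}
I&\leq C\,S^{-1}\log S&&\text{for real }b\text{ and }m,m'\geq1\,,\label{Ibound}\\
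I&=\frac{1}{4\pi S}\log\frac{S^2}{m^2m'^2}\left[1+\calo\left(\frac{m^2m'^2}{S^2}\right)\right]&&\text{for }|mm'|\ll|S|\,.\label{Iexp}
\end{align}

\subsection*{The T-operator}
From here on $V_*$ is a potential of the class \eqref{class}. The standard estimates for Fourier transforms of homogeneous functions \cite{Horm}, together with integration by parts on dyadic shells for $V_1$, give
\begin{equation}
|\hat V_*(\Pv)|\leq C\br\Pv^{-\nu}\,,\qquad\hat V_*(\Pv)=\hat V_0(\Pv)+\calo\big(|\Pv|^{-\nu-\delta}\big)\,,\label{Vhat}
\end{equation}
with $\hat V_0$ smooth away from $\Pv=0$. We claim that $T_*(\Pv,\Pv')=(e^{-i\Pv\cdot\xv},T_*e^{i\Pv'\cdot\xv})$ obeys
\begin{equation}
|T_*(\Pv,\Pv')|\leq C\br{\Pv-\Pv'}^{-\nu}\,,\label{Tbound}
\end{equation}
uniformly for $E$ near $p^2$ with $\im E\geq0$.

We first show that it is bounded. With $v=\mathrm{sign}(V_*)|V_*|^{1/2}\in L^2$ one has $T_*=\kappa v(1-\kappa|v|G_0v)^{-1}|v|$. As $V_*\in L^{3/2}$, the operator $|v|G_0v$ is Hilbert-Schmidt and continuous in $E$ up to the real axis \cite{RS}. A zero mode at $E=p^2$ would be a purely outgoing solution of the Schr\"odinger equation. Such a solution carries no flux. By Rellich's lemma it vanishes outside a ball, and by unique continuation it vanishes everywhere \cite{CK}. So the inverse exists and $T_*(\Pv,\Pv')$ is bounded.

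Since the support is compact, we may replace $G_0$ by the operator $\calg$ whose kernel is that of $G_0$, smoothly cut off at a large distance. It satisfies $|\hat\calg(\Pv)|\leq C\br\Pv^{-2}$. Split $\calg=\calg_<+\calg_>$ at $|\Pv|=\Omega$. For $\nu>1$, H\"older's inequality gives
\begin{equation}
\sup_\Pv\int_{|\Pv''|>\Omega}d^3\Pv''\,\br{\Pv-\Pv''}^{-\nu}\br{\Pv''}^{-2}\to0\qquad(\Omega\to\infty)\,.
\end{equation}
In addition $\br{\Pv-\Pv'}^\nu\leq C(\br{\Pv-\Pv''}^\nu+\br{\Pv''-\Pv'}^\nu)$. For large $\Omega$ the Born series $T_>$ built from $\calg_>$ therefore converges and obeys \eqref{Tbound}. Now
\begin{equation}
T_*=T_>+T_>\calg_<T_>+T_>\calg_<T_*\calg_<T_>\,.
\end{equation}
The last two terms involve only bounded intermediate momenta, so they are $\calo(\br\Pv^{-\nu}\br{\Pv'}^{-\nu})$. This proves \eqref{Tbound}.

\subsection*{The bound}
Let $\chi=\chi_1(z)\chi_2(r)$ be a smooth cutoff that equals one near the support of $V_*$ and the origin. We may replace $\phi_q$ by $\chi\phi_q$ in $\Sigma$ and $g$. For $q\in\cald$ or $q=\zeta$, and any $L$,
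\begin{equation}
\big|\widehat{\chi\phi_q}(\uv,P_z)\big|\leq C_L\,\br{P_z-q}^{-L}\big(u^2+\br q^2\big)^{-1}\,.\label{phibound}
\end{equation}
For large $q$ this follows from the transform $-1/(u^2+q^2-E)$ of the transverse factor. For bounded $q$ it holds because $\chi_2K_0$ has only a logarithmic singularity at $r=0$. Combining (\ref{Tbound}, \ref{phibound}) gives
\begin{equation}
|\Sigma(q,q')|\leq C\int d^2\bv\,\frac{I(b;\br q,\br{q'})}{\big(b^2+\br{q-q'}^2\big)^{\nu/2}}\,,\qquad|g(q)|\leq C\int\frac{d^2\uv}{\big(u^2+\br q^2\big)^{1+\nu/2}}\,.
\end{equation}
The first denominator is at least $c\br{q-q'}^{\nu-\bar\nu}\br\bv^{\bar\nu}$. With \eqref{Ibound} we obtain \eqref{A}.

\subsection*{The expansion}
For large real $q$ define
\begin{equation}
U(q,\Pv)=-\kappa\,(\phi_{-q},V_*e^{i\Pv\cdot\xv})=\kappa\int\frac{d^2\uv}{(2\pi)^2}\frac{\hat V_*\big((\uv,q)-\Pv\big)}{u^2+q^2-E}\,.
\end{equation}
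By \eqref{Vhat}, $|U|\leq C|q|^{\epsilon-\bar\nu}$ for all $\Pv$. For $|P_z|\leq|q|/2$ we rescale $\uv=|q|\bv$ and find
\begin{equation}
U=|q|^{-\nu}\Big[B_\pm+\calo\big(\br\Pv^\delta|q|^{-\delta}\big)\Big]\,,\qquad B_\pm=\kappa\int\frac{d^2\bv}{(2\pi)^2}\frac{\hat V_0(\bv,\pm1)}{1+b^2}\,.
\end{equation}
Here we used the smoothness of $\hat V_0$ when $|\Pv|\leq|q|/2$, and the boundedness of $|q|^\nu U$ otherwise.

Now let $W$ be any function with
\begin{equation}
|\hat W(\Pv)|\leq c_W\br\Pv^{\epsilon-2-\bar\nu}\br{P_z}^{\bar\nu-\nu}\,.\label{Wclass}
\end{equation}
For small $\epsilon,\delta$ the function $\br\Pv^\delta\hat W$ is integrable. In the integral of $U\hat W$, the region $|P_z|>|q|/2$ contributes $\calo(c_W|q|^{1+2\epsilon-\bar\nu-\nu})$. Since $\bar\nu>1$, we get
\begin{equation}
\kappa\,(\phi_{-q},V_*W)=-|q|^{-\nu}\Big[B_\pm W(0)+\calo\big(c_W|q|^{-\delta}\big)\Big]\,.\label{local}
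\end{equation}
We have $g(q)=\kappa(\phi_{-q},V_*W)$ with $W=\chi e^{i\pv_\ini\cdot\xv}+\calg T_*e^{i\pv_\ini\cdot\xv}$. This $W$ satisfies \eqref{Wclass} by \eqref{Tbound}, and $W(0)=\psi(0)$. So \eqref{local} is the second line of \eqref{B}.

For the first line write $\Sigma(q,q')=\kappa\big(\phi_{-q},V_*(\phi_{q'}+\calg T_*\phi_{q'})\big)$ and $m'=\sqrt{q'^2-E}$. On the support of $V_*$,
\begin{equation}
\begin{aligned}
\phi_{q'}+\calg T_*\phi_{q'}&=-\frac{1}{2\pi}\chi_1e^{iq'z}K_0(r)+W\,,\\
W&=-\frac{1}{2\pi}\chi\,e^{iq'z}\big[K_0(m'r)-K_0(r)\big]+\calg T_*\phi_{q'}\,.
\end{aligned}\label{Wsplit}
\end{equation}
The logarithms cancel in the square bracket, so the first term of $W$ has Fourier transform $\calo(\br{q'}^A\br\uv^{-4}\br{P_z}^{-L})$, with $A$ depending on $L$. For the second term, (\ref{Tbound}, \ref{phibound}) give
\begin{equation}
\big|\widehat{T_*\phi_{q'}}(\Pv)\big|\leq C\br{q'}^A\int d^2\uv\,\frac{\br{\Pv-(\uv,0)}^{-\nu}}{1+u^2}\leq C\br{q'}^A\br\Pv^{\epsilon-\bar\nu}\br{P_z}^{\bar\nu-\nu}\,.
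\end{equation}
Thus $W$ satisfies \eqref{Wclass} with $c_W=C\br{q'}^A$. Fourier inversion along the line gives $(\calg T_*\phi_{q'})(0)=\bar\Sigma(q')$, so that
\begin{equation}
W(0)=\frac{1}{4\pi}\log m'^2+\bar\Sigma(q')\,.\label{W0}
\end{equation}

The remaining term of \eqref{Wsplit} contributes
\begin{equation}
\kappa\int\frac{dP_z}{2\pi}\,\hat\chi_1(P_z-q')\int\frac{d^2\uv}{(2\pi)^2}\,\hat V_*(\uv,q-P_z)\,I\big(u;\sqrt{q^2-E},1\big)\,.
\end{equation}
For $|q'|\leq|q|^{1/2}$ the region $|P_z|>|q|/2$ is negligible, because $\hat\chi_1$ decays rapidly. Elsewhere $\hat V_*(\uv,q-P_z)$ differs from $\hat V_0(\uv,q)$ by $\calo(\br{P_z}|q|^{-\delta}(u^2+q^2)^{-\nu/2})$. After this replacement the $P_z$ integral gives $\chi_1(0)=1$. Rescaling $\uv=|q|\bv$ and using \eqref{Iexp}, we find
\begin{equation}
|q|^{-\nu}\left[\kappa\int\frac{d^2\bv}{(2\pi)^2}\,\hat V_0(\bv,\pm1)\,\frac{\log q^2+2\log(1+b^2)}{4\pi(1+b^2)}+\calo\big(\br{q'}^A|q|^{-\delta}\big)\right]\,.
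\end{equation}
Adding \eqref{local}, with \eqref{W0}, gives the first line of \eqref{B} with $N_+$ equal to \eqref{Ngen}. Finally $V_0$ is real, so $\hat V_0(-\Pv)=\overline{\hat V_0(\Pv)}$ and $N_-=\bar N_+$.

\end{document}
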